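# A short proof of the Barbu–Röckner theorem on fractional nonlinear Fokker–Planck equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary construction of the $L^1$ semigroup for $u_t+(-\Delta)^s\beta(u)+\operatorname{div}(Db(u)u)=0$, where $\frac12<s<1$. We approximate the diffusion and the drift with one explicit convolution kernel. Since $2s>1$, the diffusion dominates the drift pointwise, so the approximation preserves order and no regularity theory is needed. We also give a short Fourier proof of the accompanying uniqueness theorem.

## 1. Background and results

Write $\alpha=2s$, $\Lambda=(-\Delta)^s$, $g(r)=b(r)r$ and $X=L^1(\mathbb R^d)\cap L^\infty(\mathbb R^d)$. We study

$$u_t+A_0u=0,\quad u(0)=u_0,\qquad\text{where } A_0u=\Lambda\beta(u)+\operatorname{div}(Dg(u)).\tag{1}$$

Derivatives are distributional. We normalise $\beta(0)=0$, which does not change the equation.

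As in [1], $u\in C([0,\infty);L^1)$ is a *mild solution* if $u(t)=\lim_{h\downarrow0}u_h^{\lfloor t/h\rfloor}$ in $L^1$, for some $u_h^j\in L^1$ with $u_h^0=u_0$ and $u_h^{j+1}+hA_0u_h^{j+1}=u_h^j$. A function $u$ is a *distributional solution* if, for all $\varphi\in C_c^\infty([0,\infty)\times\mathbb R^d)$,

$$\int_0^\infty\!\!\int\big(u\varphi_t-\beta(u)\Lambda\varphi+g(u)D\cdot\nabla\varphi\big)\,dx\,dt+\int u_0\,\varphi(0)\,dx=0.\tag{2}$$

**Theorem 1 (existence).** *Let $d\ge1$ and $\frac12<s<1$. Assume that*

- *$\beta$ is strictly increasing and locally Lipschitz;*
- *$b$ is continuous, bounded and nonnegative;*
- *$D\in L^\infty(\mathbb R^d;\mathbb R^d)$, and $\operatorname{div}D\ge-K$ in distributions for some constant $K\ge0$.*

*Put $\omega=K\|b\|_\infty$. There is a densely defined $m$-accretive operator $A$ in $L^1$ that generates a strongly continuous semigroup $S(t)$ of order-preserving contractions on $L^1$, with*

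$$S(t)0=0,\qquad \int S(t)u_0=\int u_0,\qquad \|S(t)u_0\|_\infty\le e^{\omega t}\|u_0\|_\infty .$$

*For every $u_0\in X$, the function $u(t)=S(t)u_0$ is a mild and a distributional solution of (1). If $\beta$ is globally Lipschitz, this holds for every $u_0\in L^1$, and $A$ is a restriction of $A_0$.*

This contains the main theorem of Barbu and Röckner [1, Theorem 2.4]. (All references to [1] are to its arXiv version.) They assume in addition that $d\geq2$, that $\beta\in C^1$ with $\beta'>0$ away from $0$, and that $\operatorname{div}D\in L^2_{\rm loc}$. They obtain density of the domain only for $\beta\in C^\infty$. As in [1], the semigroup is not claimed to be independent of the approximation.

**Theorem 2 (uniqueness).** *Let $d\ge1$ and $D\in L^\infty$. Let $\beta$ and $g$ be locally Lipschitz, with $\beta$ nondecreasing. Let $y_1,y_2\in L^\infty((0,T)\times\mathbb R^d)$ satisfy $y_t+A_0y=0$ in distributions. Suppose that $z=y_1-y_2\in L^2((0,T)\times\mathbb R^d)$ and*

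$$\operatorname*{ess\,lim}_{t\downarrow0}\int z(t)\varphi\,dx=0\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^d).$$

*Then $y_1=y_2$ in each of the following cases:*

*(a) $\frac12<s\le1$, $\beta\in C^1$ and $\beta'>0$;*

*(b) $0<s\le1$ and $D=0$.*

This contains [1, Theorem 3.1], apart from one case in which that statement is false. The introduction of [1] announces uniqueness for $s\in(\frac12,1)$, and the proof there needs $s>\frac12$ to absorb a general drift. The theorem, however, is printed with $s\in[\frac12,1]$. The appendix gives a counterexample with $s=\frac12$ and $D\neq0$. It is not used in the proofs of Theorems 1 and 2.

### Previous proofs

For $D=0$, see [10, 9]. With drift, the proofs I know are those of [1] and of Barbu, da Silva and Röckner [2]. The latter gives the argument of [1] in more detail and extends it to Bernstein functions of $-\Delta$, but assumes $D,b\in C^1$ and $\beta'>0$ everywhere. Both existence proofs take these steps:

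1. Regularise $\Lambda$, $\beta$, $D$ and $b$, and solve the resolvent equation for very small $\lambda$ by monotone operator theory and interpolation.
2. Bootstrap the solution to $H^1$. This step invokes $D\in C^1$, also in [1].
3. Prove $L^1$ contraction using smoothed sign functions and a Stroock–Varopoulos inequality.
4. Continue to larger $\lambda$, and recover $H^1$ regularity by a second iteration.
5. Obtain compactness from an $L^\infty$ bound and an energy estimate, and conservation of mass from the resolvent kernel of $\Lambda$.

The uniqueness proof in [1] follows Brezis and Crandall [5]. It mollifies the equation, applies $(\varepsilon+\Lambda)^{-1}$, and lets $\varepsilon\to0$ using kernel estimates. The same method is used for local operators in the recent paper [3].

### What is new

The new ingredient is the approximation (6) below. Steps 1–4 are replaced by one pointwise inequality and Banach's fixed point theorem. Compactness and conservation of mass are then read off from the Fourier transform of the equation. Uniqueness is proved one frequency at a time, with no regularisation.

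Several ideas are borrowed. The plan of constructing an $m$-accretive restriction of $A_0$ is that of [1]. Diffusion dominating a discretised drift is the principle behind the Lax–Friedrichs scheme. That order preservation and conservation of mass give $L^1$ contraction is due to Crandall and Tartar [8]. Bounded approximations of Lévy operators are used in [9]. The uniqueness argument is a form of the classical negative Sobolev norm method; compare [4, 5].

Beyond textbook analysis, the two proofs use only the following theorem, which [1] and [2] also use.

**Crandall–Liggett theorem [7].** *Let $A$ be a densely defined, possibly multivalued operator in a Banach space. Suppose that $A$ is $m$-accretive, that is, $J_\lambda=(I+\lambda A)^{-1}$ is an everywhere defined contraction for all small $\lambda>0$. Then $S(t)f=\lim_{h\downarrow0}J_h^{\lfloor t/h\rfloor}f$ exists locally uniformly in $t\geq 0$ and defines a strongly continuous contraction semigroup.*

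We use Scheffé's lemma in this form: if $u_n\to u$ a.e. or in measure, and $\|u_n\|_1\le\|u\|_1<\infty$, then $u_n\to u$ in $L^1$. We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. In Sections 2–4 the hypotheses of Theorem 1 are in force and $0<\lambda<1/\omega$, where $1/0=\infty$.

## 2. An order-preserving approximation

**The kernel.** Let $\rho(x)=c_0(1+|x|)^{-d-\alpha}$ with $\int\rho=1$, and let $\rho_\varepsilon(x)=\varepsilon^{-d}\rho(x/\varepsilon)$. Then

$$|\nabla\rho_\varepsilon|\le(d+\alpha)\,\varepsilon^{-1}\rho_\varepsilon .\tag{3}$$

Put $m_\varepsilon=c_1\varepsilon^{-\alpha}$. By monotone convergence and scaling, we can fix $c_1>0$ so that

$$\psi_\varepsilon(\xi):=m_\varepsilon\big(1-\hat\rho(\varepsilon\xi)\big)=c_0c_1\int\frac{1-\cos(\xi\cdot y)}{(\varepsilon+|y|)^{d+\alpha}}\,dy\ \uparrow\ |\xi|^\alpha\qquad\text{as }\varepsilon\downarrow0.\tag{4}$$

**The flux.** We replace $g$ by its usual Lipschitz envelope, measuring distance by $\beta$:

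$$g_\varepsilon(r)=\operatorname{sgn}(r)\inf_{\tau\in\mathbb R}\big\{|g(\tau)|+N_\varepsilon|\beta(r)-\beta(\tau)|\big\},\qquad N_\varepsilon=\frac{\varepsilon\, m_\varepsilon}{(d+\alpha)(1+\|D\|_\infty)} .$$

Then

$$|g_\varepsilon(r)|\le\|b\|_\infty|r|,\qquad |g_\varepsilon(r)-g_\varepsilon(r')|\le N_\varepsilon|\beta(r)-\beta(r')| .\tag{5}$$

For the first bound take $\tau=r$. The second is the triangle inequality, passing through $0$ when $r$ and $r'$ have opposite signs.

Since $\alpha>1$, we have $N_\varepsilon\uparrow\infty$ as $\varepsilon\downarrow0$. As $\beta$ is strictly increasing, near-minimisers $\tau$ tend to $r$, so the infimum increases to $|g(r)|$. By Dini's theorem and $b\ge0$, $g_\varepsilon\to g$ locally uniformly.

**The operator.** For $u\in L^\infty$ define

$$A_\varepsilon u=m_\varepsilon\beta(u)-Q_\varepsilon u,\qquad Q_\varepsilon u=m_\varepsilon\,\rho_\varepsilon*\beta(u)-\operatorname{div}\big(\rho_\varepsilon*(Dg_\varepsilon(u))\big).\tag{6}$$

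The key fact is that **$Q_\varepsilon$ preserves order**. Indeed, if $u\ge v$, then (3), (5) and the choice of $N_\varepsilon$ give

$$\big|\nabla\rho_\varepsilon(x-y)\cdot D(y)\,\big(g_\varepsilon(u)-g_\varepsilon(v)\big)(y)\big|\le m_\varepsilon\,\rho_\varepsilon(x-y)\,\big(\beta(u)-\beta(v)\big)(y).$$

Integrating in $y$ gives $Q_\varepsilon u\ge Q_\varepsilon v$.

Now let $u,v\in L^\infty$ with $(u-v)^+\in L^1$. Since $\int\rho_\varepsilon=1$ and $\int\nabla\rho_\varepsilon=0$,

$$\int(Q_\varepsilon u-Q_\varepsilon v)^+\le\int\big(Q_\varepsilon(u\vee v)-Q_\varepsilon v\big)=m_\varepsilon\int\big(\beta(u)-\beta(v)\big)^+<\infty.\tag{7}$$

Finally, $\operatorname{div}(\rho_\varepsilon*D)\ge-K$, because $\rho_\varepsilon$ is a $W^{1,1}$ limit of nonnegative test functions. So for constants $k\ge0$,

$$\pm A_\varepsilon(\pm k)=|g_\varepsilon(\pm k)|\operatorname{div}(\rho_\varepsilon*D)\ge-\omega k.\tag{8}$$

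**Lemma 3.** *For $f\in X$, the equation $u+\lambda A_\varepsilon u=f$ has a unique solution $u=J^\varepsilon_\lambda f$ in $X$. The map $J=J_\lambda^\varepsilon$ satisfies*

$$J0=0,\qquad\int(Jf-J\tilde f)^+\le\int(f-\tilde f)^+,\qquad\int Jf=\int f,\tag{9}$$

$$\|Jf\|_\infty\le\frac{\|f\|_\infty}{1-\lambda\omega},\qquad\|Jf\|_2^2\le\frac{\|f\|_2^2}{1-\lambda\omega}.\tag{10}$$

*In particular, $J$ is an order-preserving $L^1$ contraction.*

*Proof.* Let $\Theta(r)=r+\lambda m_\varepsilon\beta(r)$. This is an increasing bijection of $\mathbb R$ with Lipschitz inverse. The equation reads

$$u=\Phi u:=\Theta^{-1}(f+\lambda Q_\varepsilon u).$$

Let $M=\|f\|_\infty/(1-\lambda\omega)$. By (8), $\Phi(M)\le M$ and $\Phi(-M)\ge-M$. Since $\Phi$ preserves order, it maps $B=\{u\in L^1:|u|\le M\}$ into itself.

The set $B$ is complete for the metric $\|\Theta(u)-\Theta(v)\|_1$. If $L$ is the Lipschitz constant of $\beta$ on $[-M,M]$, then (7) gives

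$$\|\Theta(\Phi u)-\Theta(\Phi v)\|_1\le\lambda m_\varepsilon\|\beta(u)-\beta(v)\|_1\le\frac{\lambda m_\varepsilon L}{1+\lambda m_\varepsilon L}\,\|\Theta(u)-\Theta(v)\|_1 .$$

Banach's theorem yields a solution $u\in B$. It has $\int u=\int f$, because $\int A_\varepsilon u=0$.

Next let $u,v\in L^\infty$ be arbitrary with $(u-v)^+\in L^1$. Put $E=(u+\lambda A_\varepsilon u)-(v+\lambda A_\varepsilon v)$. Then

$$(u-v)^++\lambda m_\varepsilon\big(\beta(u)-\beta(v)\big)^+=\big(\Theta(u)-\Theta(v)\big)^+\le E^++\lambda(Q_\varepsilon u-Q_\varepsilon v)^+ .$$

Integrating and using (7) gives $\int(u-v)^+\le\int E^+$. This proves uniqueness and (9).

Apply the same inequality to the pairs $(Jf,k)$ and $(-k,Jf)$, use (8), and add:

$$\int(|Jf|-k)^+\le\int\big(|f|-(1-\lambda\omega)k\big)^+ .$$

Integration over $k\in(0,\infty)$ gives the $L^2$ bound. ∎

## 3. Passing to the limit

**Lemma 4.** *Let $f\in X$ and $\varepsilon_n\to0$. A subsequence of $u_n=J_\lambda^{\varepsilon_n}f$ converges in $L^1$ to a solution $u\in X$ of $u+\lambda A_0u=f$.*

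*Proof.* By Lemma 3 and (5), the functions

$$v_n=\beta(u_n),\qquad F_n=Dg_{\varepsilon_n}(u_n),\qquad q_n=(f-u_n)/\lambda$$

are bounded in $L^1$ and $L^\infty$, hence in $L^2$. The Fourier transform of the equation is

$$\psi_{\varepsilon_n}(\xi)\,\hat v_n+i\hat\rho(\varepsilon_n\xi)\,\xi\cdot\hat F_n=\hat q_n .\tag{11}$$

*Compactness.* Put $\sigma=\max(\varepsilon,1/|\xi|)$. Since $\rho$ is an even probability density, $\sup_{|\eta|\ge1}\hat\rho(\eta)<1$. Using the monotonicity in (4), we get

$$\psi_\varepsilon(\xi)\ge\psi_\sigma(\xi)\ge c\,\sigma^{-\alpha},\qquad|\xi\,\hat\rho(\varepsilon\xi)|\le\min\big(|\xi|,\|\nabla\rho\|_1/\varepsilon\big)\le C\sigma^{-1}.$$

So for $0<\delta\le1$, equation (11) gives

$$|\hat v_n|\le C\delta^{\alpha-1}\big(|\hat q_n|+|\hat F_n|\big)\qquad\text{whenever }\varepsilon_n\le\delta\text{ and }|\xi|\ge1/\delta .$$

Thus, for large $n$, the part of $v_n$ with frequencies $|\xi|\ge1/\delta$ has $L^2$ norm at most $C\delta^{\alpha-1}$. For fixed $\delta$, the remaining part is bounded in $H^1$. Since $\alpha>1$, Rellich's theorem shows that $(v_n)$ is precompact in $L^2_{\rm loc}$.

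*The limit equation.* Along a subsequence, $v_n$ converges a.e. The $u_n$ are uniformly bounded and $\beta$ is strictly increasing, so $u_n$ converges a.e. to some $u$. By Fatou's lemma, $u\in X$. Then $v_n\to\beta(u)$, $F_n\to Dg(u)$ and $q_n\to(f-u)/\lambda$ a.e., hence weakly in $L^2$. The multipliers in (11) converge pointwise and are locally uniformly bounded. Therefore

$$|\xi|^\alpha\,\widehat{\beta(u)}+i\xi\cdot\widehat{Dg(u)}=(\hat f-\hat u)/\lambda ,$$

which says that $u+\lambda A_0u=f$. Both sides are continuous in $\xi$, and $\xi=0$ gives $\int u=\int f$.

*Convergence in $L^1$.* If $f$ has one sign, then so do the $u_n$, and $\int u_n=\int f=\int u$. Scheffé's lemma gives $u_n\to u$ in $L^1$. In general,

$$J_\lambda^{\varepsilon_n}(-|f|)\le u_n\le J_\lambda^{\varepsilon_n}|f| .$$

By the case just treated, both bounds converge in $L^1$ along a further subsequence. The generalised dominated convergence theorem finishes the proof. ∎

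## 4. Proof of Theorem 1

**The resolvents.** Uniqueness in Lemma 3 gives, for $\lambda,\mu\in(0,1/\omega)$,

$$J^\varepsilon_\lambda f=J^\varepsilon_\mu\Big(\tfrac\mu\lambda f+\big(1-\tfrac\mu\lambda\big)J_\lambda^\varepsilon f\Big).\tag{12}$$

Hence

$$\|J^\varepsilon_\lambda f-J^\varepsilon_\mu\tilde f\|_1\le\|f-\tilde f\|_1+2\,|1-\mu/\lambda|\,\|f\|_1 .$$

So the maps $(\lambda,f)\mapsto J_\lambda^\varepsilon f$ are equicontinuous on the separable space $(0,1/\omega)\times X$, where $X$ carries the $L^1$ metric. Lemma 4 and a diagonal argument give a single sequence $\varepsilon_n\to0$ such that $J_\lambda f=\lim_nJ_\lambda^{\varepsilon_n}f$ exists in $L^1$ for all $\lambda$ and all $f\in X$. The limits satisfy (9), (10), (12) and

$$J_\lambda f+\lambda A_0J_\lambda f=f .\tag{13}$$

Extend $J_\lambda$ to $L^1$ by continuity. Then (9) and (12) persist. If $\beta$ is globally Lipschitz, then $A_0$ is continuous from $L^1$ to distributions, so (13) also holds for all $f\in L^1$.

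By (12), the graph

$$A=\big\{\big(J_\lambda f,\ (f-J_\lambda f)/\lambda\big):f\in L^1\big\}$$

does not depend on $\lambda$. Since $(I+\lambda A)^{-1}=J_\lambda$, it is $m$-accretive. By (13), it is a restriction of $A_0$ when $\beta$ is globally Lipschitz.

**The domain is dense.** Let $f\in X$ and $\lambda\to0$. The functions $J_\lambda f$ stay bounded in $L^1$ and $L^\infty$. So (13) gives $J_\lambda f\to f$ in distributions, hence weakly in $L^2$. By the $L^2$ bound in (10), the convergence is strong in $L^2$. Since $\|J_\lambda f\|_1\le\|f\|_1$, Scheffé's lemma gives convergence in $L^1$. The closure of the domain of $A$ therefore contains $X$, and so equals $L^1$.

**The semigroup.** By the Crandall–Liggett theorem,

$$u_h(t):=J_h^{\lfloor t/h\rfloor}u_0\ \longrightarrow\ u(t)=S(t)u_0\quad\text{in }L^1,$$

locally uniformly in $t$, and $S$ is a strongly continuous contraction semigroup on $L^1$. Order preservation, $S(t)0=0$, conservation of mass and the $L^\infty$ bound follow by iterating (9) and (10).

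Suppose now that $u_0\in X$, or that $\beta$ is globally Lipschitz. Then (13) applies at every step, so $u$ is a mild solution. Test $u_h(t+h)-u_h(t)+hA_0u_h(t+h)=0$ against $\varphi(t)$ and integrate in time. With $U_h(t)=u_h(t+h)$, this gives

$$\int_0^\infty\!\!\int\Big(U_h\,\frac{\varphi(t+h)-\varphi(t)}h-\beta(U_h)\Lambda\varphi+g(U_h)D\cdot\nabla\varphi\Big)+\frac1h\int_0^h\!\!\int u_0\,\varphi=0 .$$

For each $T$, we have $U_h\to u$ in $L^1((0,T)\times\mathbb R^d)$. On this time interval, $\beta$ is Lipschitz on the range of all these functions for small $h$. Also, $g$ is continuous with $|g(r)|\le\|b\|_\infty|r|$. So $\beta(U_h)\to\beta(u)$ and $g(U_h)\to g(u)$ in the same space, and (2) follows. ∎

## 5. Proof of Theorem 2

Put $w=\beta(y_1)-\beta(y_2)$ and $F=D\,(g(y_1)-g(y_2))$. Then $wz\ge0$ and $|w|+|F|\le C|z|$. Hence

$$z_t=-\Lambda w-\operatorname{div}F\in L^2(0,T;H^{-2}).$$

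So $z$ is absolutely continuous in $H^{-2}$, and $z(0)=0$ by hypothesis. Integrate in time and take Fourier transforms. By Fubini's theorem, for a.e. $\xi$ the function $\hat z(\cdot,\xi)$ has an absolutely continuous version with

$$\hat z_t+|\xi|^\alpha\hat w+i\xi\cdot\hat F=0,\qquad\hat z(0,\xi)=0 .$$

Let $\gamma\ge0$. Multiply by $e^{-2\gamma t}|\xi|^{-\alpha}\overline{\hat z}$, take real parts and integrate by parts in $t$. Dropping the nonnegative boundary term at $T$, we obtain

$$\int_0^Te^{-2\gamma t}\operatorname{Re}\big(\hat w\overline{\hat z}\big)\,dt\le\int_0^Te^{-2\gamma t}\Big(|\xi|^{1-\alpha}|\hat F||\hat z|-\gamma|\xi|^{-\alpha}|\hat z|^2\Big)dt .\tag{14}$$

*Case (a).* Here $\beta'$ has a positive lower bound on bounded sets, so $z^2+|F|^2\le C_*\,wz$ for some $C_*>0$. Put $\delta=1/(2C_*)$. Since $0<2\alpha-2\le\alpha$, we can choose $\gamma$ so that

$$\frac{|\xi|^{2-2\alpha}}{4\delta}\le\delta+\gamma|\xi|^{-\alpha}\qquad\text{for all }\xi\ne0 .$$

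By Young's inequality, the bracket on the right of (14) is then at most $\delta(|\hat F|^2+|\hat z|^2)$. Integrate in $\xi$ and use Plancherel's theorem:

$$\iint e^{-2\gamma t}wz\le\delta\iint e^{-2\gamma t}\big(|F|^2+z^2\big)\le\frac12\iint e^{-2\gamma t}wz .$$

Thus $wz=0$, and so $z=0$.

*Case (b).* Here $F=0$. Integrating (14) in $\xi$ with $\gamma=0$ gives $\iint wz\le0$, so $wz=0$. Since $|w|\le C|z|$, we get $w=0$. Then $z_t=0$, and so $z=0$. ∎

## Appendix. Uniqueness fails at $s=\frac12$

**Proposition 5.** *Let $d=2$, $s=\frac12$, $T>0$ and $\beta(r)=r$. Let $0\le b\in C_c^\infty((-2,2))$ with $b=1$ on $[-1,1]$. There are $D\in L^\infty$ and $u_0\in X$ for which (1) has two distinct distributional solutions on $(0,T)$, both bounded in $L^1$ and $L^\infty$ uniformly in time.*

By (2), the difference of these solutions satisfies the initial condition of Theorem 2. So they meet all the printed hypotheses of [1, Theorem 3.1].

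*Proof.* **Step 1: a stationary solution that changes sign.** Let $\Gamma$ be the von Koch snowflake curve. It is a null set, and it has a parametrisation $\kappa:\mathbb R/\mathbb Z\to\Gamma$ with

$$|\kappa(t)-\kappa(t')|\asymp\operatorname{dist}(t,t')^\theta,\qquad\theta=\log3/\log4 .$$

Note that $\eta:=5\theta/4<1$, since $3^5<4^4$.

Using a regularised distance to $\Gamma$ [11, Ch. VI, §2], choose $u_0\in C^{1/4}(\mathbb R^2)$ such that:

- $u_0$ is smooth off $\Gamma$, negative inside $\Gamma$ and positive outside;
- $|u_0|\asymp\operatorname{dist}(\cdot,\Gamma)^{1/4}$ near $\Gamma$;
- $u_0=c|x|^{-5/2}$ for large $|x|$.

Multiplying the inner and outer parts by positive constants, we arrange that $\int u_0=0$ and $|u_0|\le1$.

The Riesz transform $V=\nabla\Lambda^{-1}u_0$ lies in $C^{1/4}$ and satisfies $\operatorname{div}V=-\Lambda u_0$. Its kernel is $R(x)=c'x/|x|^3$. For large $|x|$ we have $|V(x)|\le C|x|^{-5/2}$. To see this, split $\text{p.v.}\int R(x-y)u_0(y)\,dy$ into three regions:

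- On $|y|<|x|/2$, use $|R(x-y)-R(x)|\le C|y||x|^{-3}$ and $\int_{|y|<|x|/2}u_0=O(|x|^{-1/2})$.
- On $|y-x|<|x|/2$, use the oddness of $R$ and $|\nabla u_0|\le C|x|^{-7/2}$.
- Elsewhere, use $|R(x-y)|\le C|x|^{-2}$.

We now correct $V$ by a divergence-free field so that it vanishes on $\Gamma$. The sewing lemma of Broux and Zambotti [6, Theorem 2.2] states the following for $0<\eta<1$. If $\Xi$ is continuous and

$$|\Xi_{t,t''}-\Xi_{t,t'}-\Xi_{t',t''}|\le C|t''-t|^\eta\qquad(0\le t\le t'\le t''\le1),$$

then some $I:[0,1]\to\mathbb R$ satisfies $|I_{t'}-I_t-\Xi_{t,t'}|\le C'|t'-t|^\eta$ for $t\le t'$.

Write $V^\perp=(-V_2,V_1)$. The lemma applies to $\Xi_{t,t'}=V^\perp(\kappa(t))\cdot(\kappa(t')-\kappa(t))$, because $V\in C^{1/4}$ and $\kappa\in C^\theta$. Subtracting a linear function, we may assume $I_0=I_1$. Define $\Psi(\kappa(t))=I_t$. Using the shorter parameter arc between two points, split at $0$ if necessary, we get

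$$|\Psi(y)-\Psi(x)-V^\perp(x)\cdot(y-x)|\le C|y-x|^{5/4}\qquad(x,y\in\Gamma).$$

This and $V\in C^{1/4}$ are the hypotheses of Whitney's extension theorem [11, Ch. VI, Theorem 4]. It extends $\Psi$ to a function in $C^{1,1/4}(\mathbb R^2)$ with $\nabla\Psi=V^\perp$ on $\Gamma$. After a cutoff, $\Psi$ has compact support.

The field $F=V+(\nabla\Psi)^\perp$ is $C^{1/4}$, vanishes on $\Gamma$, and is $O(|x|^{-5/2})$ at infinity. Hence $D=F/u_0$ is bounded, and $\Lambda u_0+\operatorname{div}(Du_0)=0$. Since $g(u_0)=u_0$, the function $u_0$ is a stationary solution. Moreover, $\operatorname{div}D=-(\Lambda u_0+D\cdot\nabla u_0)/u_0$ is locally bounded off $\Gamma$.

**Step 2: a solution that is not stationary.** Let $D_n$ be standard mollifications of $D$, and solve

$$u_t-n^{-1}\Delta u+\Lambda u+\operatorname{div}(D_ng(u))=0,\qquad u(0)=u_0 .$$

The last two terms have order one, and $g\in C_c^\infty$. So Picard iteration in Duhamel's formula for the heat equation gives a global solution $u_n\in C([0,T];L^1\cap C_0)$. For $t>0$ it is smooth, with integrable derivatives.

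For $k\in\{0,2\}$, integrate the equation over $E=\{u_n(t)>k\}$. The drift contributes $\int\operatorname{div}(D_ng(u_n\vee k))=0$, since $g(k)=0$. Kato's inequality gives $\int_E\Delta u_n\le0$. Antisymmetry, applied first to truncated kernels, gives

$$\int_E\Lambda u_n=c\int_E\int_{E^c}\frac{u_n(x)-u_n(y)}{|x-y|^3}\,dy\,dx\ge0,\qquad c>0 .$$

The same argument applies to $-u_n$. Thus $|u_n|\le2$, $\|u_n(t)\|_1\le\|u_0\|_1$, and

$$\int u_n^+(t)+c\int_0^t\iint_{\{u_n(\tau,x)>0>u_n(\tau,y)\}}\frac{u_n(\tau,x)}{|x-y|^3}\,dx\,dy\,d\tau\le\int u_0^+ .\tag{15}$$

For compactness, take $\chi\in C_c^\infty(\mathbb R^2\setminus\Gamma)$ and test the equation with $\chi^2u_n$. Write $u=u_n$ and $G(r)=\int_0^r\tau g'(\tau)\,d\tau$. Since $|u|\le2$,

$$\int\chi^2u\,\Lambda u\ge\|\chi u\|_{\dot H^{1/2}}^2-4\|\chi\|_{\dot H^{1/2}}^2,\qquad-\int\chi^2u\,\Delta u\ge-4\|\nabla\chi\|_2^2 .$$

The drift term equals

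$$\int\chi^2\big(ug(u)-G(u)\big)\operatorname{div}D_n-\int G(u)\,D_n\cdot\nabla\chi^2 ,$$

which is bounded uniformly for large $n$. So $\chi u_n$ is bounded in $L^2(0,T;H^{1/2})$. By the equation, $\partial_t(\chi u_n)$ is bounded in $L^2(0,T;H^{-2})$.

Since $\Gamma$ is null, the Aubin–Lions lemma gives a subsequence converging a.e. on $(0,T)\times\mathbb R^2$. By dominated convergence, the limit is a distributional solution with datum $u_0$. By Fatou's lemma, it obeys the same $L^1$ and $L^\infty$ bounds and satisfies (15) for a.e. $t$. The stationary solution $u_0$ changes sign, so it violates (15) for every $t>0$. The two solutions are therefore distinct. ∎
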